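\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}
\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}
\numberwithin{equation}{section}

\def\trop{\operatorname{rk}_t}
\def\Kap{\operatorname{rk}_K}
\def\Mat{\operatorname{rk}_M}
\def\hgt{\operatorname{ht}}
\def\Kf{\mathbf{K}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}

\begin{document}

\title{How far are the minors of a matrix from a tropical basis?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $k\geq3$, we show that the largest Kapranov rank of a $d$-by-$n$ matrix of tropical rank at most $k$ grows as $\min\{d,n\}^{1-\Theta(1/k)}$. For $k=3$ its exact order is $\sqrt{\min\{d,n\}}$. We also prove that the columns of every matrix of tropical rank three lie in a tropical plane. These results strengthen the theorem of Y.~Shitov on the minors that form a tropical basis.
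\end{abstract}

\maketitle

\section{Introduction}

Tropical linear algebra studies real matrices under the operations $\min$ and $+$. Such a matrix has several inequivalent ranks. Two of them, introduced by Develin, Santos, and Sturmfels in~\cite{DSS}, come from determinantal ideals.

\begin{defn}
The \textit{weight} of a permutation $\sigma$ in a square real matrix $S$ is $\sum_i s_{i,\sigma(i)}$. We call $S$ \textit{non-singular} if only one permutation has the least weight, and we then call this permutation \textit{optimal}. The \textit{tropical rank} $\trop(A)$ is the largest size of a non-singular submatrix of $A$.
\end{defn}

\begin{defn}
Let $\Kf$ be the field of series $\sum_{e\in\R}a_et^e$ with complex coefficients and well-ordered support, and let $\deg$ send a series to its least exponent. A \textit{lift} of $A\in\R^{d\times n}$ is a matrix $L$ over $\Kf$ with $\deg l_{ij}=a_{ij}$. The \textit{Kapranov rank} $\Kap(A)$ is the least rank of a lift of $A$.
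\end{defn}

One always has $\trop(A)\leq\Kap(A)$. The tropical hypersurfaces of the $r$-by-$r$ minors intersect in the set of matrices of tropical rank less than $r$. The tropical variety of the ideal generated by these minors is the set of matrices of Kapranov rank less than $r$. The minors are a \textit{tropical basis} when the two sets coincide. Completing the work of~\cite{DSS} and of Chan, Jensen, and Rubei~\cite{CJR}, Shitov found out when this happens.

\begin{thr}\label{shitov}\cite{Sh13}
For $r\leq\min\{d,n\}$, the implication $\trop(A)<r\Rightarrow\Kap(A)<r$ is valid on $\R^{d\times n}$ exactly when $r\leq3$, or $r=\min\{d,n\}$, or $r=4$ and $\min\{d,n\}\leq6$.
\end{thr}

Denote by $\kappa(d,n,k)$ the largest Kapranov rank of a $d$-by-$n$ matrix of tropical rank at most $k$. Theorem~\ref{shitov} lists the cases in which $\kappa(d,n,k)=k$, and it leaves the following question.

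\begin{quest}\label{question}
How large is $\kappa(d,n,k)$ in the remaining cases?
\end{quest}

Kim and Roush~\cite{KR} used projective planes to get a lower bound of order $\sqrt n$ for $\kappa(n,n,3)$. Later Shitov~\cite{Sh17} constructed, for large $n$ and $\alpha<0.1$, matrices of size $n$-by-$n$ with tropical rank at most $4\alpha^{-2}\sqrt n\ln n$ and Kapranov rank at least $(1-\alpha)n$. The only earlier upper bounds that we know of are linear. For example, cutting a matrix into groups of six rows and applying Theorem~\ref{shitov} gives $\kappa(n,n,3)\leq n/2+O(1)$. Our main result is a power saving of the right order for every $k$.

\begin{thr}\label{main}
Let $k\geq3$ and $m=\min\{d,n\}$. Then
$$\tfrac38\,m^{1-\frac{4}{k+2}}\;\leq\;\kappa(d,n,k)\;\leq\;32^{k-2}\,m^{1-\frac{1}{2k-4}}.$$
For $k=3$ we have $\frac14\sqrt m\leq\kappa(d,n,3)\leq32\sqrt m$.
\end{thr}

So the examples of Kim and Roush are extremal up to a constant factor. The lower bounds in Theorem~\ref{main} come from their dimension count, and the substance of the theorem is the upper bound. We can also remove the factor $\sqrt n$ from the separation in~\cite{Sh17}, and show that a power of the logarithm has to remain.

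\begin{cor}\label{linear}
For $0<\alpha<1$ and $n\geq2$, there is an $n$-by-$n$ matrix $A$ with $\trop(A)\leq8\alpha^{-2}\ln n+1$ and $\Kap(A)\geq(1-\alpha)n$. On the other hand, the $n$-by-$n$ matrices of tropical rank at most $\frac14\sqrt{\log_2n}$ have Kapranov rank $o(n)$.
\end{cor}

The proof of Theorem~\ref{main} rests on a second result, which explains the exceptional case $r=4$ of Theorem~\ref{shitov}. To state it, we admit tropical linear spaces that need not come from a field.

\begin{defn}\label{valmat}
A \textit{valuated matroid} of rank $\rho$ on a finite set $E$ is a real function $p$ on the $\rho$-subsets of $E$ with the following property: for all $S,S'$ and $i\in S\setminus S'$, there is $j\in S'\setminus S$ such that
$$p(S)+p(S')\geq p(S-i+j)+p(S'+i-j).$$
Its \textit{tropical linear space} $\Lambda(p)$ consists of the vectors $x\in\R^E$ such that, for every $(\rho+1)$-subset $T$, the minimum $\min_{i\in T}\{p(T-i)+x_i\}$ is attained at least twice. For $\rho=3$ this space is a \textit{tropical plane}. The \textit{matroidal rank} $\Mat(A)$ is the least rank of a valuated matroid $p$ such that $\Lambda(p)$ contains the columns of $A$.
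\end{defn}

This rank lies between the other two. Similar ranks are studied in~\cite{BSZ} for matrices over tracts and in~\cite{DG} for zero patterns. For the matroidal rank, the restriction $\min\{d,n\}\leq6$ disappears.

\begin{thr}\label{plane}
The columns of every matrix of tropical rank three lie in a tropical plane. For $r\leq\min\{d,n\}$, the implication $\trop(A)<r\Rightarrow\Mat(A)<r$ is valid on $\R^{d\times n}$ exactly when $r\leq4$ or $r=\min\{d,n\}$.
\end{thr}

All tropical planes on at most six elements are realizable over $\Kf$, see~\cite{SS}. Therefore Theorem~\ref{plane} implies the statement on $6$-by-$n$ matrices, whose proof takes up most of~\cite{Sh13}. It also gives a complete description of the next case. A \textit{Fano matrix} is a $7$-by-$7$ matrix that, after adding constants to its rows and columns, is positive on the incidences of the Fano plane and zero elsewhere.

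\begin{thr}\label{seven}
A $7$-by-$n$ matrix of tropical rank three has Kapranov rank four if it contains a Fano submatrix, and it has Kapranov rank three otherwise.
\end{thr}

\begin{remr}
For $k\geq4$ we do not determine the constant hidden in the exponent $1-\Theta(1/k)$, and Corollary~\ref{linear} leaves a gap between $\sqrt{\log n}$ and $\log n$. Theorem~\ref{seven} relies on the computer classification of tropical planes in~\cite{HJJS}. Theorems~\ref{main} and~\ref{plane} do not.
\end{remr}

Section~2 collects the tools we need. In Section~3 we prove Theorems~\ref{plane} and~\ref{seven}. Section~4 bounds the Kapranov rank of nonpositive matrices by induction, and Section~5 deduces the main result.

\smallskip

We write $A[I]$ for the submatrix of $A$ on the set $I$ of rows. Minima, maxima, and inequalities of vectors and matrices are taken entrywise. A \textit{rank-one matrix} is a real matrix of the form $(u_i+v_j)$. For $X\subset E$, we denote the indicator vector of $X$ by $e_X$, and we put $\one=e_E$ and $x(X)=\sum_{i\in X}x_i$.

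\section{Preliminary results}

This section recalls the basic facts on ranks and on tropical linear spaces. It then gives two lemmas that let us truncate a matrix at a small cost.

\subsection{Simple properties of the ranks}

The tropical and Kapranov ranks do not change if we transpose a matrix, permute or repeat its rows or columns, or add a rank-one matrix. They do not grow when we pass to a submatrix. We use these facts without further mention.

\begin{lem}\label{simple}
(1) Appending the minimum of two columns, or of two rows, does not change the tropical rank.

(2) The Kapranov rank is subadditive under partitions of the rows and of the columns, and $\Kap(\min\{A,B\})\leq\Kap(A)+\Kap(B)$.
\end{lem}

\begin{proof}
Suppose that $\min\{y,z\}$ is a column of a non-singular matrix. One of $y,z$ agrees with it at the entry used by the optimal permutation. Substituting this vector keeps the optimal weight and decreases no other weight, which proves (1). For (2), we can stack lifts of the parts. Also, if $L$ and $L'$ lift $A$ and $B$, then $L+\zeta L'$ lifts $\min\{A,B\}$ for all but finitely many $\zeta\in\C$.
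\end{proof}

\begin{lem}\label{potential}
A square matrix is non-singular if and only if there is a real vector $u$ such that, for every column $z$, the vector $z-u$ has a unique minimal coordinate, and these coordinates are pairwise distinct.
\end{lem}

\begin{proof}
Sufficiency is clear. Conversely, let the identity be optimal for $S$, and give the arc $j\to i$ the length $s_{ij}-s_{jj}-\varepsilon$, where $i\neq j$. For small $\varepsilon>0$ all cycles have positive length. The distances $u_i$ from a fixed vertex then satisfy $u_i<u_j+s_{ij}-s_{jj}$ for all $i\neq j$.
\end{proof}

\subsection{Tropical linear spaces}

A valuated matroid $p$ of rank $\rho$ on $E$ is \textit{realizable} if its values are the degrees of the maximal minors of an $|E|$-by-$\rho$ matrix over $\Kf$. In this case every point of $\Lambda(p)$ lifts to the column space of that matrix~\cite{SS}. So a matrix with columns in $\Lambda(p)$ has Kapranov rank at most $\rho$.

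\begin{thr}\label{facts}
Let $p$ be a valuated matroid of rank $\rho$ on $E$.

(1) \cite[Section 2]{Sp} A vector $x$ lies in $\Lambda(p)$ if and only if every element of $E$ belongs to a $\rho$-subset $S$ that minimizes $p(S)-x(S)$.

(2) \cite{SS, Sp} If $\rho=2$ or, dually, $\rho=|E|-2$, then $p$ is realizable.

(3) \cite[Theorem 2.2 and the end of Section 3]{HJJS} Let $\rho=3$ and $|E|=7$. If $p$ is not realizable, then there are $u\in\R^E$ and a Fano plane on $E$ such that $p(S)-u(S)$ is positive on the seven lines and zero on the other triples. A function that is positive on six lines of a Fano plane and zero on all other triples is a realizable valuated matroid.
\end{thr}

\begin{lem}\label{between}
Every real matrix $A$ satisfies $\trop(A)\leq\Mat(A)\leq\Kap(A)$.
\end{lem}

\begin{proof}
Let the columns lie in $\Lambda(p)$, where $p$ has rank $\rho$. Suppose that a set $T$ of $\rho+1$ rows carries a non-singular submatrix, and take $u$ from Lemma~\ref{potential}. Let $j\in T$ minimize $p(T-j)+u_j$, and let $z$ be the column for which $z-u$ is minimal at $j$. Then $p(T-i)+z_i$ is minimal only for $i=j$, a contradiction.

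Now write a lift of rank $\rho$ as $UV$, where $U$ has $\rho$ columns. Adding generic terms of large degree to $U$, we make its maximal minors nonzero while $UV$ remains a lift. The degrees of these minors form the required valuated matroid.
\end{proof}

\subsection{Truncations}

The first lemma adapts the interpolation argument that is commonly used for sign patterns, compare~\cite{AFR}.

\begin{lem}\label{correct}
Let $H$ be a rank-one matrix, and let $\min\{A,H\}=\min\{B,H\}$. Assume that $a_{ij}>h_{ij}$ holds for at most $s$ entries in every column. Then $\Kap(A)\leq\Kap(B)+s+1$. If in addition $A\geq H$, then $\Kap(A)\leq s+1$.
\end{lem}

\begin{proof}
We may assume $H=0$. Let $L$ be a lift of $B$ of the least rank, or let $L=0$ if $A\geq0$. Choose distinct numbers $\xi_1,\ldots,\xi_d\in\C$. Fix a column $j$, and put $X=\{i: a_{ij}>0\}$.

For $i\in X$ we have $\deg(t^{a_{ij}}-l_{ij})\geq0$. So the Lagrange polynomial $f_j$ that takes these values at the points $\xi_i$, $i\in X$, has coefficients of nonnegative degree. Put
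$$g_j(z)=f_j(z)+\zeta_j\prod_{i\in X}(z-\xi_i),\qquad\zeta_j\in\C.$$
The element $l_{ij}+g_j(\xi_i)$ equals $t^{a_{ij}}$ if $i\in X$. It has degree $a_{ij}$ if $a_{ij}<0$, because then $b_{ij}=a_{ij}$. If $a_{ij}=0$, then it has degree $0$ for all but one value of $\zeta_j$. Thus a suitable choice of the $\zeta_j$ makes $L+(g_j(\xi_i))$ a lift of $A$. The second summand has rank at most $s+1$.
\end{proof}

The next lemma is the theorem of Jiang, Munagala, and Wang on approximately stable committees~\cite{JMW}, with a weaker constant. We include a version of their argument for completeness.

\begin{lem}\label{committee}
For every $B\in\R^{d\times n}$ and every real $r\geq1$, there is a nonempty set $C$ of at most $r$ columns such that, in every column $j$, the inequality $b_{ij}>\max_{c\in C}b_{ic}$ holds for at most $24d/r$ rows $i$.
\end{lem}

\begin{proof}
1. When this inequality holds, we say that $j$ \textit{beats} $C$ in row $i$. Let $I$ be a set of rows and $l\geq0$ an integer. We first find a set $C$ of at most $l$ columns and a subset $I'\subset I$ with $|I'|\geq|I|/2$ such that every column beats $C$ in at most $2|I|/(l+1)$ rows of $I'$. For $l=0$ we take $I'=I$, so assume $l\geq1$.

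2. If $j$ and the $l$ members of $C$ are drawn independently from the same distribution, then $j$ beats $C$ in a given row with probability at most $1/(l+1)$. By the minimax theorem, there is a random set $C$ of at most $l$ columns that every fixed column beats in at most $|I|/(l+1)$ rows of $I$ on average.

Let $\beta_i$ be a median of $\max_{c\in C}b_{ic}$. If $b_{ij}>\beta_i$, then $j$ beats $C$ in row $i$ with probability at least $1/2$. So for each $j$ there are at most $2|I|/(l+1)$ such rows in $I$. Some outcome of $C$ satisfies $\max_{c\in C}b_{ic}\geq\beta_i$ for at least half of the rows $i\in I$, and we let these rows form $I'$.

3. The lemma is trivial for $r<4$. Otherwise put $\delta=1-2^{-1/2}$. For $h=0,1,\ldots$, apply item 1 with $l=\lfloor2^{-h/2}\delta r\rfloor$ to the rows that belong to no earlier set $I'$. There are at most $2^{-h}d$ of them. The union of the sets $C$ is nonempty and has at most $r$ elements. Every column beats this union in at most $\sum_h2^{1-h/2}d/(\delta r)=2d/(\delta^2r)<24d/r$ rows.
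\end{proof}

\section{A matrix of tropical rank three lies in a tropical plane}

We enlarge the set of columns as far as the condition on the tropical rank allows, and we show that the result is a semimodular lattice. The connection between such lattices and valuated matroids was developed by Hirai~\cite{Hi}. We will pass from one to the other with Murota's conjugacy theorem.

\subsection{A maximal set of tropical rank three}

Let $A$ be an integer matrix with row set $E$ and $\trop(A)\leq3$. Choose $M$ so that the columns of $A$ lie in
$$\Omega=\{y\in\Z^E:\ y_i-y_j\leq M\mbox{ for all }i,j\}.$$
This set is closed under minima and maxima, and it is finite modulo $\Z\one$. Consider the subsets of $\Omega$ that contain the columns of $A$, are invariant under $\Z\one$, and have no four vectors forming a matrix of tropical rank four. We fix a maximal such subset $P$.

By Lemma~\ref{simple}, $P$ is closed under minima. Hence, for every $y\in\Z^E$, there is a least element $\pi(y)$ of $P$ with $\pi(y)\geq y$. So $P$ is a lattice with $x\wedge y=\min\{x,y\}$ and $x\vee y=\pi(\max\{x,y\})$, and its intervals are finite. If $x$ covers $c$ in $P$, then $x=x\wedge(c+\one)$, so $x=c+e_F$ for some nonempty $F\subset E$.

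\begin{lem}\label{chain}
If $c=c_0<c_1<\ldots<c_l=c+\one$ is a chain in $P$, then $l\leq3$.
\end{lem}

\begin{proof}
Let $i_j$ be a coordinate in which $c_j$ exceeds $c_{j-1}$. The coordinate $i_j$ of $c_h-c$ is $0$ for $h<j$ and $1$ for $h\geq j$. So the vectors $c_0,\ldots,c_{l-1}$ form a non-singular matrix on the rows $i_1,\ldots,i_l$.
\end{proof}

\begin{lem}\label{semimodular}
If distinct elements $x,y$ cover $c$ in $P$, then $x\vee y$ covers both $x$ and $y$.
\end{lem}

\begin{proof}
1. Subtracting $c$ from all vectors, we assume $c=0$, $x=e_F$, $y=e_G$. The sets $F$ and $G$ are disjoint, since $x\wedge y=0$. If $x\vee y<\one$, then the claim follows from Lemma~\ref{chain}. So let $x\vee y=\one$.

2. Take $z\in P$, shifted so that its minimal coordinate is $0$. The vector $z\wedge x$ is either $0$ or $x$, and $z\wedge y$ is either $0$ or $y$. We cannot have both $z\geq x$ and $z\geq y$, because $z\not\geq\one$. This gives the following property.

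\smallskip
$(*)$ \textit{The set on which a vector of $P$ attains its minimum contains $F$ or $G$. If it meets one of these sets, then it contains that set.}
\smallskip

If $F\cup G=E$, then $(*)$ shows that $\one$ covers $x$ and $y$. We assume $F\cup G\neq E$ and derive a contradiction.

3. The vector $q=\max\{x,y\}$ lies in $\Omega$. It does not lie in $P$, as $q<\one=x\vee y$. By maximality, $q$ and three vectors of $P$ form a non-singular matrix on a set $R$ of four rows. Take $u\in\R^R$ from Lemma~\ref{potential}. We say that a vector $z$ \textit{owns} $i\in R$ if $z-u$ has its unique minimum over $R$ at $i$. Let $q$ own $i_0$, and normalize $u$ by $u_{i_0}=0$. Each of the other three rows is owned by a vector of $P$. Hence no vector of $P$ owns $i_0$.

4. If $i_0\in F\cup G$, then the zero vector owns $i_0$. So $i_0\notin F\cup G$. For the other rows $i\in R$, it follows that $u_i<1$ if $i\in F\cup G$, and $u_i<0$ otherwise.

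If $u_i<0$ for all $i\in R\cap F$, then $y$ owns $i_0$. So there is $f\in R\cap F$ with $u_f\in[0,1)$. In the same way, there is $g\in R\cap G$ with $u_g\in[0,1)$.

5. Let $s$ be the fourth row of $R$. By $(*)$, its owner attains its minimum at $f$ or at $g$, and therefore $u_s>\min\{u_f,u_g\}\geq0$. By item 4, $s\in F\cup G$ and $u_s<1$. By symmetry we assume $s\in F$. Exchanging the names of $s$ and $f$ if necessary, we also assume $u_f\leq u_s$.

6. Let $z\in P$ own $f$. Then $z_f<z_g+u_f-u_g<z_g+1$, and so $z_f\leq z_g$ because $z$ is an integer vector. Now $(*)$ shows that $z$ attains its minimum on all of $F$. Thus $z_s-u_s\leq z_f-u_f$, which is impossible because $z$ owns $f$.
\end{proof}

\subsection{From the lattice to a valuated matroid}

We need the following special case of the conjugacy between L-convex and M-convex functions.

\begin{thr}\label{murota}\cite[Theorem 8.12]{Mu}
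Let $\psi:\Z^E\to\Z$ satisfy $\psi(x)+\psi(y)\geq\psi(\min\{x,y\})+\psi(\max\{x,y\})$ and $\psi(x+\one)=\psi(x)+\rho$ for all $x,y$. For $a\in\Z^E$, put $\psi^*(a)=\sup_y\{\langle a,y\rangle-\psi(y)\}$. If $\psi^*(a)$ and $\psi^*(b)$ are finite and $a_i>b_i$, then there is $j$ with $a_j<b_j$ such that
$$\psi^*(a)+\psi^*(b)\geq\psi^*(a-e_i+e_j)+\psi^*(b+e_i-e_j).$$
\end{thr}

\begin{lem}\label{contained}
There is a valuated matroid $p$ of rank at most three with $P\subset\Lambda(p)$.
\end{lem}

\begin{proof}
1. By Lemma~\ref{semimodular} and~\cite[Proposition 3.3.2]{St}, every interval of $P$ is graded and has a submodular rank function. Any two elements of $P$ lie in a common interval. So there is a function $\hgt:P\to\Z$ that grows by one along every cover and satisfies
$$\hgt(x)+\hgt(y)\geq\hgt(x\wedge y)+\hgt(x\vee y).$$
The map $x\mapsto x+\one$ is an automorphism of $P$. Hence $\hgt(x+\one)-\hgt(x)$ takes equal values at comparable elements, and so it is a constant $\rho$. By Lemma~\ref{chain}, $\rho\leq3$.

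2. We have $\pi(\min\{x,y\})\leq\pi(x)\wedge\pi(y)$ and $\pi(\max\{x,y\})\leq\pi(x)\vee\pi(y)$. Thus $\psi(y)=\hgt(\pi(y))$ satisfies the assumptions of Theorem~\ref{murota}. For a $\rho$-subset $S$, put $p(S)=\psi^*(e_S)$. Since $y\leq\pi(y)$, we get
$$p(S)=\max_{z\in P}\{z(S)-\hgt(z)\}.$$
This number is finite, because the expression in braces is invariant under $\Z\one$. By Theorem~\ref{murota}, $p$ is a valuated matroid.

3. Let $c\in P$ and $i\in E$. Every $\rho$-subset $S$ satisfies $p(S)-c(S)\geq-\hgt(c)$. By Theorem~\ref{facts}(1), it suffices to find $S\ni i$ for which equality holds.

Take a maximal chain $c=c_0<\ldots<c_\rho=c+\one$. The supports of the differences $c_j-c_{j-1}$ partition $E$. Let $S$ consist of one element from each of them, with $i\in S$. Extend the chain by setting $c_{j+\rho}=c_j+\one$.

4. Let $z\in P$, shifted so that $z\geq c$. The vectors $z\wedge c_0\leq z\wedge c_1\leq\ldots$ go from $c$ to $z$. At every step the sum of the coordinates in $S$ grows by at most one. When it does grow, the height grows by at least one. Hence $z(S)-c(S)\leq\hgt(z)-\hgt(c)$, and $p(S)=c(S)-\hgt(c)$.
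\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
1. By Lemma~\ref{contained} and scaling, every rational matrix with $\trop(A)\leq3$ has $\Mat(A)\leq3$. The set $\{A:\trop(A)\leq3\}$ is a finite union of rational polyhedra, so its rational points are dense in it. The set $\{A:\Mat(A)\leq3\}$ is closed, since by Definition~\ref{valmat} it is a finite union of projections of closed polyhedra. So the implication holds for $r=4$, and the first statement follows from Lemma~\ref{between}. The cases $r\leq3$ and $r=\min\{d,n\}$ follow from Theorem~\ref{shitov} and Lemma~\ref{between}.

2. Let $5\leq r<\min\{d,n\}$. By~\cite[Section 4]{Sh13}, there is an $(r+1)$-by-$(r+1)$ matrix $A_0$ with $\trop(A_0)=r-1<\Kap(A_0)$. Repeating its rows and columns, we get a $d$-by-$n$ matrix $A$ of tropical rank $r-1$. Suppose $\Mat(A)<r$. By Lemma~\ref{between}, the columns of $A$ then lie in $\Lambda(p)$ for some $p$ of rank $r-1$. The restriction of $p$ to the rows of $A_0$ is realizable by Theorem~\ref{facts}(2). This gives $\Kap(A_0)\leq r-1$, a contradiction.
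\end{proof}

\subsection{Matrices with seven rows}

\begin{proof}[Proof of Theorem~\ref{seven}]
1. Suppose that a Fano matrix has a lift of rank at most three. After the normalization in its definition, the constant terms of the lift form a complex matrix of rank at most three whose zeros are exactly the incidences of the Fano plane. This would represent the Fano plane over $\C$. So a Fano submatrix forces $\Kap(A)\geq4$.

2. Let the columns of $A$ lie in a tropical plane $\Lambda(p)$. If $p$ is realizable, then $\Kap(A)=3$. Otherwise we apply Theorem~\ref{facts}(3) and add constants to the rows. We may then assume that $p$ is positive on the lines of a Fano plane and zero on the other triples. We also assume that every column $x$ has minimum $0$, and we put $Z(x)=\{i:x_i>0\}$.

3. Let $\ell$ be a line and $j\notin\ell$. The condition of Definition~\ref{valmat} for $T=\ell+j$ involves the three numbers $x_i$, $i\in\ell$, and the positive number $p(\ell)+x_j$. So if $Z(x)$ contains two points of $\ell$, then it contains $\ell$. Therefore $Z(x)$ is empty, a point, or a line. Lemma~\ref{correct} with $H=0$ gives $\Kap(A)\leq4$.

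4. If all seven lines occur as $Z(x)$, then $A$ has a Fano submatrix. Assume that $\ell$ does not occur, and replace $p(\ell)$ by $0$. The new valuated matroid is realizable by Theorem~\ref{facts}(3). Only the conditions for the sets $T=\ell+j$ have changed. They still hold, since every column has at least two zeros on $\ell$. Thus $\Kap(A)=3$.
\end{proof}

\section{The Kapranov rank of nonpositive matrices}

The upper bound in Theorem~\ref{main} is obtained by repeated truncation. Each round splits the matrix into nonpositive blocks of smaller rank, and Lemma~\ref{correct} pays for the entries that were changed.

\subsection{The negative rank}

\begin{defn}
The \textit{negative rank} $\nu(N)$ of a matrix $N\leq0$ is the largest size of a non-singular submatrix whose optimal permutation uses only negative entries. We put $\nu(0)=0$. By $\widehat N$ we denote $N$ with a zero row and a zero column appended. The new column has index $0$.
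\end{defn}

This is the supertropical rank used in~\cite{Sh17}, with the zeros of $N$ regarded as ghost entries. We will need only the following property.

\begin{lem}\label{border}
(1) Let $D$ be a non-singular nonnegative $l$-by-$l$ matrix with zero diagonal, and let $X,Y\geq0$. Then, for any real matrix $B$ of suitable size,
$$\trop\begin{pmatrix}D&X\\Y&B\end{pmatrix}\geq l+\nu(\min\{B,0\}).$$

(2) For $N\leq0$, we have $\trop(\widehat N)=\nu(N)+1$.
\end{lem}

\begin{proof}
1. Put $N=\min\{B,0\}$. Passing to a submatrix, we assume that $N$ is non-singular, its diagonal is negative, and the identity is optimal. Then $B\geq N$, with equality on the diagonal. We show that every nontrivial cycle in the block matrix is heavier than the diagonal on the same indexes. This is clear for cycles inside $D$ and inside $B$.

Any other cycle consists of maximal paths $i_1,\ldots,i_h$ in $B$, which are joined by nonnegative entries. If $h=1$, then the path has weight $0>n_{i_1i_1}$. If $h\geq2$, then its weight is at least
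$$n_{i_1i_2}+\ldots+n_{i_{h-1}i_h}+n_{i_hi_1}>n_{i_1i_1}+\ldots+n_{i_hi_h}.$$
This proves (1).

2. By (1), $\trop(\widehat N)\geq\nu(N)+1$. In a non-singular nonpositive matrix, the optimal permutation uses at most one zero. Indeed, transposing two zero entries would not increase its weight. Deleting the row and the column of this zero gives the opposite inequality.
\end{proof}

\subsection{Negative rank two}

\begin{lem}\label{base}
If $N\leq0$ and $\nu(N)\leq2$, then $\Kap(N)\leq3$.
\end{lem}

\begin{proof}
1. By Lemma~\ref{border}, $\trop(\widehat N)\leq3$. In view of Theorem~\ref{shitov}, we assume that equality holds. Let $E$ be the set of columns of $N$. By Theorem~\ref{plane}, the rows of $\widehat N$ lie in $\Lambda(p)$ for some $p$ of rank three on $E\cup\{0\}$. We set $p=\infty$ on triples with a repeated element.

The function $\{x,y\}\mapsto p(0,x,y)$ is a valuated matroid of rank two on $E$. By Theorem~\ref{facts}(2), there are vectors $\omega_x\in\Kf^2$ with $\deg\det(\omega_x,\omega_y)=p(0,x,y)$.

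2. Let $a$ be a row of $\widehat N$. By Theorem~\ref{facts}(1), the minimum of $p(S)-a(S)$ is attained on some $S=\{0,y,z\}$. For $b\in S$ and $x\in E$, put $\lambda_b(x)=p(S-b+x)-p(S)$ and
$$v_x=\min\{a_y+\lambda_y(x),\,a_z+\lambda_z(x)\}.$$
We claim that $a_x=\min\{v_x,0\}$ for all $x\in E$. For $x\in\{y,z\}$ we have $v_x=a_x$, so let $x\notin S$.

3. The choice of $S$ gives $a_x\leq a_b+\lambda_b(x)$ for all $b\in S$. By the condition of Definition~\ref{valmat} for $T=S+x$, one of these inequalities is an equality. Since $a_0=0$, we get $a_x=\min\{\lambda_0(x),v_x\}$. As $a_x\leq0$, the claim follows if $\lambda_0(x)\geq0$.

Let $\lambda_0(x)<0$. The same condition, applied to the zero row, gives $\lambda_0(x)\geq\min\{\lambda_y(x),\lambda_z(x)\}\geq v_x$. Then $a_x=v_x$, and the claim follows again.

4. For all but finitely many $\zeta\in\C$, the vector $\omega=t^{-p(S)}(\zeta t^{a_y}\omega_z+t^{a_z}\omega_y)$ satisfies $\deg\det(\omega_x,\omega)=v_x$ for all $x\in E$. Doing this for every row, we write $N=\min\{V,0\}$ with $\Kap(V)\leq2$. It remains to use Lemma~\ref{simple}(2).
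\end{proof}

\subsection{The induction step}

\begin{lem}\label{step}
Let $N\leq0$ have $d$ rows, let $\nu(N)\leq\nu$ with $\nu\geq1$, and let $r$ be a positive integer. Then there are a partition of the rows into at most $2r^2$ groups $I$ and, for every group, nonpositive matrices $N^1_I,N^2_I$ with $|I|$ rows and negative rank at most $\nu-1$, such that
$$\Kap(N)\leq\frac{25d}{r}+3+\sum_I\left(\Kap(N^1_I)+\Kap(N^2_I)\right).$$
\end{lem}

\begin{proof}
1. The case $N=0$ is trivial. Otherwise we delete the zero columns, which lowers the Kapranov rank by at most one. Then all the numbers $\theta_j=-\min_in_{ij}$ are positive.

Apply Lemma~\ref{committee} to the matrix $(n_{ij}+\theta_j)$, and put $\tau_i=\max_{c\in C}\{n_{ic}+\theta_c\}\geq0$. For every row $i$, fix a column $c\in C$ that attains this maximum, and call it the \textit{pivot} of $i$. Set
$$g_{ij}=\min\{0,\tau_i-\theta_j\},\qquad N'=\min\{N,G\}.$$
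Lemma~\ref{correct}, with the rank-one matrix $(\tau_i-\theta_j)$, gives
\begin{equation}\label{first}
\Kap(N)\leq\Kap(N')+24d/r+1.
\end{equation}

2. The matrix $G$ is a minimum of two rank-one matrices. Our next aim is to replace it with a matrix made of rank-one blocks.

Choose $\mu_0<\min_i\tau_i$. Let $\mu_1<\ldots<\mu_q$ be the distinct values found in positions $\lceil d/r\rceil,\lceil2d/r\rceil,\ldots,d$ of the sorted list of the $\tau_i$. We call the intervals $[\mu_{l-1},\mu_l]$ \textit{cells}. There are at most $r$ cells, they cover all the $\tau_i$, and the interior of each contains $\tau_i$ for at most $d/r$ rows.

Define a continuous function $\varphi$ on $\R$ as follows. Outside the cells, $\varphi(z)=z/2$. On a cell $[\mu,\mu']$, we put $\varphi(z)=\mu/2$ on the left half and $\varphi(z)=z-\mu'/2$ on the right half. Both $\varphi(z)$ and $z-\varphi(z)$ are nondecreasing. Consider the rank-one matrix
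$$h_{ij}=\varphi(\tau_i)+\varphi(\theta_j)-\theta_j.$$

3. Assume that $\tau_i$ and $\theta_j$ do not lie in the interior of the same cell. Denote them by $y\leq z$. Then $y\leq\mu\leq z$ for some endpoint $\mu$ of a cell. We get $\varphi(y)\geq y-\mu/2$ and $\varphi(z)\geq\mu/2$. So $\varphi(\tau_i)+\varphi(\theta_j)\geq\min\{\tau_i,\theta_j\}$, that is, $h_{ij}\geq g_{ij}$. Since $N'\leq G$, every column of $N'$ has at most $d/r$ entries that exceed those of $H$.

4. Partition the rows into at most $2r^2$ groups so that, in each group, the rows have the same pivot and the numbers $\tau_i$ lie in the same half of a cell. Fix a group $I$ with pivot $c$. Let $\alpha$ and $\alpha'$ be the least and the largest $\tau_i$ for $i\in I$. Since $n_{ic}\leq0$, we have $0\leq\alpha\leq\alpha'\leq\theta_c$. For $i\in I$, define two rank-one matrices by
$$g^1_{ij}=\min\{0,\alpha-\theta_j\},\qquad g^2_{ij}=\tau_i-\max\{\theta_j,\alpha'\}.$$
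Both are at most $G[I]$. There are four cases for a column $j$.

\textbf{Case A.} If $\theta_j\leq\alpha$, then $g^1_{ij}=g_{ij}$.

\textbf{Case B.} If $\theta_j\geq\alpha'$, then $g^2_{ij}=g_{ij}$.

\textbf{Case C.} If $\alpha<\theta_j<\alpha'$ and the group lies in the left half of $[\mu,\mu']$, then $h_{ij}=\mu-\theta_j\leq g^1_{ij}$.

\textbf{Case D.} If $\alpha<\theta_j<\alpha'$ and the group lies in the right half of $[\mu,\mu']$, then $h_{ij}=\tau_i-\mu'\leq g^2_{ij}$.

5. Assemble a matrix $G'$ by taking, on every group, the column of $G^1$ in Cases A and C and the column of $G^2$ in the remaining cases. Then $\min\{G,H\}\leq G'\leq G$. So $B=\min\{N,G'\}$ satisfies $\min\{B,H\}=\min\{N',H\}$. By item 3 and Lemma~\ref{correct},
\begin{equation}\label{second}
\Kap(N')\leq\Kap(B)+d/r+1.
\end{equation}
For $l=1,2$, put $N^l_I=\min\{N[I]-G^l,0\}$. Every column of $B[I]$ is a column of $N^1_I+G^1$ or of $N^2_I+G^2$. Together with~(\ref{first}), (\ref{second}), and Lemma~\ref{simple}(2), this gives the required inequality.

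6. It remains to bound $\nu(N^l_I)$. For $l=1$, put $\beta=\alpha$ and $\delta_i=0$. For $l=2$, put $\beta=\alpha'$ and $\delta_i=\alpha'-\tau_i$. Also put $\theta_0=0$ and $w_j=\min\{0,\beta-\theta_j\}$. In both cases
$$0\leq\beta\leq\theta_c,\qquad\delta_i\geq0,\qquad\tau_i+\delta_i\geq\beta,\qquad g^l_{ij}=w_j-\delta_i.$$

The vector $(-\theta_j)$ is the minimum of the rows of $\widehat N$. Consider the matrix whose rows are the zero row, the row $(\beta-\theta_j)$, and the rows $(n_{ij}+\delta_i)$ for $i\in I$. By Lemmas~\ref{simple}(1) and~\ref{border}(2), its tropical rank is at most $\nu+1$.

Subtract $w_j$ from the $j$th column. List the columns $0$ and $c$ first, and then all the columns of $N$. We obtain
$$\left(\begin{array}{cc|c}
0&\theta_c-\beta&-w_j\\
\beta&0&\beta-\theta_j-w_j\\\hline
\delta_i&\tau_i+\delta_i-\beta&N[I]-G^l
\end{array}\right).$$
All entries outside the lower right block are nonnegative. The upper left block is non-singular because $\theta_c>0$. By Lemma~\ref{border}(1), $2+\nu(N^l_I)\leq\nu+1$.
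\end{proof}

\begin{thr}\label{nonpositive}
Let $N\leq0$ have $d$ rows, and let $\nu(N)\leq\nu$ with $\nu\geq2$. Then
$$\Kap(N)\leq3\cdot32^{\nu-2}\,d^{1-\frac1{2\nu-3}}.$$
\end{thr}

\begin{proof}
The case $\nu=2$ is Lemma~\ref{base}. For $\nu\geq3$, put $\gamma=1/(2\nu-5)$ and $c=3\cdot32^{\nu-3}$. Apply Lemma~\ref{step} with $r=\lceil d^{1/(2\nu-3)}\rceil\leq2d^{1/(2\nu-3)}$. By concavity,
$$\sum_I|I|^{1-\gamma}\leq(2r^2)^\gamma d^{1-\gamma}\leq8\,d^{1-\frac1{2\nu-3}}.$$
The induction hypothesis now gives $\Kap(N)\leq(28+16c)\,d^{1-\frac1{2\nu-3}}$, and $28+16c\leq32c$.
\end{proof}

\section{The main result}

We begin by removing the assumption of nonpositivity.

\begin{thr}\label{upper}
If $A\in\R^{d\times n}$ and $\trop(A)\leq k$ with $k\geq3$, then $\Kap(A)\leq32^{k-2}d^{1-\frac1{2k-4}}$.
\end{thr}

\begin{proof}
1. Adding constants to the columns, we assume that the first row of $A$ is zero. Apply Lemma~\ref{committee} to $A$ with $r=d^{1/(2k-4)}$. Put $\beta_i=\max_{c\in C}a_{ic}$, $b_{ij}=a_{ij}-\beta_i$, and $N=\min\{B,0\}$. By Lemma~\ref{correct},
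$$\Kap(A)=\Kap(B)\leq\Kap(N)+24d/r+1.$$

2. Partition the rows into at most $r$ groups $I$ so that, for each group, some column $c\in C$ of $B[I]$ is zero. Bordering $B[I]$ with a copy of this column and with the first row of $A$, we get a matrix of tropical rank at most $k$. By Lemma~\ref{border}(1), $\nu(N[I])\leq k-1$.

3. Put $\gamma=1/(2k-5)$. By Theorem~\ref{nonpositive} and concavity,
$$\Kap(N)\leq3\cdot32^{k-3}\sum_I|I|^{1-\gamma}\leq3\cdot32^{k-3}\,r^\gamma d^{1-\gamma}=3\cdot32^{k-3}\,d/r.$$
It remains to note that $3\cdot32^{k-3}+25\leq32^{k-2}$.
\end{proof}

The lower bounds use the following lemma. For $s=2$ it is the construction of Kim and Roush~\cite{KR}, and the same dimension count appears in~\cite{Sh17}.

\begin{lem}\label{lower}
Let a bipartite graph with parts of size $m$ have $e$ edges and contain no $K_{s,s}$. Then there is an $m$-by-$m$ matrix $A$ with $\trop(A)\leq2s-1$ whose Kapranov rank $\rho$ satisfies $\rho(2m-\rho)\geq e$.
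\end{lem}

\begin{proof}
1. On the edges we place positive numbers that are linearly independent over $\mathbb{Q}$, and we put zeros elsewhere. Suppose that a $2s$-by-$2s$ submatrix is non-singular, with the identity optimal. Its off-diagonal zeros form an acyclic digraph, because a cycle of zeros is no heavier than the diagonal. So we can reorder the indexes to make all entries above the diagonal positive. The upper right $s$-by-$s$ block then gives a copy of $K_{s,s}$, a contradiction.

2. In any lift, the $e$ entries on the edges are algebraically independent over $\C$, because distinct monomials in them have distinct degrees. The entries of a matrix of rank $\rho$ are rational functions of the $\rho(2m-\rho)$ entries in suitable $\rho$ rows and $\rho$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1. The upper bounds follow from Theorem~\ref{upper}, applied to $A$ or to its transpose. For the lower bounds it is enough to consider $m$-by-$m$ matrices.

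2. We use the standard deletion argument. Let $s\geq2$, and include every edge of $K_{m,m}$ independently with probability $\varepsilon=m^{-2/(s+1)}$. The expected number of copies of $K_{s,s}$ is at most $m^{2s}\varepsilon^{s^2}/(s!)^2=\varepsilon m^2/(s!)^2$. Deleting an edge from each copy, we find a graph with no $K_{s,s}$ and with
\begin{equation}\label{edges}
e\geq\left(1-(s!)^{-2}\right)m^{2-\frac2{s+1}}
\end{equation}
edges. Take $s=\lfloor(k+1)/2\rfloor$. Lemma~\ref{lower} gives a matrix of tropical rank at most $k$ and Kapranov rank at least $e/(2m)\geq\frac38m^{1-\frac4{k+2}}$.

3. Let $k=3$. The bound is trivial for $m<4$. Otherwise choose a prime $q$ with $\sqrt m/2<q\leq\sqrt m$. The $q^2$ points and the $q^2$ non-vertical lines of the affine plane over $\mathbb{F}_q$ have $q^3$ incidences, and their incidence graph has no $K_{2,2}$. Lemma~\ref{lower} gives $\kappa(m,m,3)\geq\kappa(q^2,q^2,3)\geq q/2\geq\sqrt m/4$.
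\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
Apply~(\ref{edges}) and Lemma~\ref{lower} with $m=n$ and $s=\lceil4\alpha^{-2}\ln n\rceil$. The resulting matrix has tropical rank at most $8\alpha^{-2}\ln n+1$. Its Kapranov rank $\rho$ satisfies
$$(n-\rho)^2\leq n^2-e\leq n^2\left(\frac{2\ln n}{s+1}+\frac1{(s!)^2}\right)\leq\alpha^2n^2.$$
For the second statement, let $n$ be large and $k=\lfloor\frac14\sqrt{\log_2n}\rfloor$. By Theorem~\ref{main},
$$\kappa(n,n,k)/n\leq2^{5k-(\log_2n)/(2k)}\leq2^{-\frac34\sqrt{\log_2n}}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFR} N.~Alon, P.~Frankl, V.~R\"odl, Geometrical realization of set systems and probabilistic communication complexity, in \textit{Proc. 26th FOCS} (1985) 277--280.

\bibitem{BSZ} M.~Baker, N.~Solomon, T.~Zhang, On some notions of rank for matrices over tracts, preprint, arXiv:2202.02356.

\bibitem{CJR} M.~Chan, A.~Jensen, E.~Rubei, The $4\times4$ minors of a $5\times n$ matrix are a tropical basis, \textit{Linear Algebra Appl.} 435 (2011) 1598--1611.

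\bibitem{DG} L.~Deaett, K.~Grace, Matroid adjoints and the minimum rank of zero-nonzero matrix patterns, preprint, arXiv:2511.02935.

\bibitem{DSS} M.~Develin, F.~Santos, B.~Sturmfels, On the rank of a tropical matrix, in \textit{Combinatorial and Computational Geometry}, MSRI Publ. 52, Cambridge Univ. Press, 2005, 213--242.

\bibitem{HJJS} S.~Herrmann, A.~Jensen, M.~Joswig, B.~Sturmfels, How to draw tropical planes, \textit{Electron. J. Combin.} 16(2) (2009) R6.

\bibitem{Hi} H.~Hirai, Uniform semimodular lattices and valuated matroids, \textit{J. Combin. Theory Ser. A} 165 (2019) 325--359.

\bibitem{JMW} Z.~Jiang, K.~Munagala, K.~Wang, Approximately stable committee selection, in \textit{Proc. 52nd STOC} (2020), arXiv:1910.14008.

\bibitem{KR} K.~H.~Kim, F.~W.~Roush, Kapranov rank vs. tropical rank, \textit{Proc. Amer. Math. Soc.} 134 (2006) 2487--2494.

\bibitem{Mu} K.~Murota, \textit{Discrete Convex Analysis}, SIAM, 2003.

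\bibitem{Sh13} Y.~Shitov, When do the $r$-by-$r$ minors of a matrix form a tropical basis? \textit{J. Combin. Theory Ser. A} 120 (2013) 1166--1201; arXiv:1109.2240.

\bibitem{Sh17} Y.~Shitov, A separation between tropical matrix ranks, arXiv:1712.03071.

\bibitem{Sp} D.~Speyer, Tropical linear spaces, \textit{SIAM J. Discrete Math.} 22 (2008) 1527--1558.

\bibitem{SS} D.~Speyer, B.~Sturmfels, The tropical Grassmannian, \textit{Adv. Geom.} 4 (2004) 389--411.

\bibitem{St} R.~P.~Stanley, \textit{Enumerative Combinatorics}, Vol.~1, 2nd ed., Cambridge Univ. Press, 2012.

\end{thebibliography}

\end{document}
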